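\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\les}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nrm}[1]{\Vert #1\Vert}

\title[Growth of the density for the Boussinesq equations]{Growth of the density for the Boussinesq equations with Dirichlet boundary conditions: sharp endpoint rates and individual solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional Boussinesq equations without thermal diffusion in a bounded domain with no-slip boundary conditions. We show that the asymptotic properties known for $H^1$ densities hold for all densities in $W^{1,1}$, and that in this class the bound $e^{o(t)}$ on the density gradient is optimal. More generally, $\exp(o(t/\log^\beta t))$ is the optimal bound when the gradient belongs to $L\log^\beta L$. The lower bounds hold along a sequence of times for individual solutions, and in fact for generic even data in any smooth domain with a vertical axis of symmetry. We also prove generic stretched exponential growth in $W^{1,q}$ for $1<q<2$, and in $H^1$ when the domain has a sharp lowest corner.
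\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec01}

This paper is concerned with the large time behavior of the Boussinesq system
\begin{equation}\label{eq:B}
\begin{split}
&u_t-\Delta u+u\cdot\nabla u+\nabla p=\rho e_2,\\
&\rho_t+u\cdot\nabla\rho=0,\\
&\nabla\cdot u=0
\end{split}
\end{equation}
in a bounded domain $\Omega\subset\R^2$, with
\begin{equation}\label{eq:BC}
u|_{\partial\Omega}=0,\qquad (u,\rho)(0)=(u_0,\rho_0).
\end{equation}
The velocity $u$ and the pressure $p$ solve the Navier--Stokes equations forced by buoyancy. The scalar $\rho$, which we call the density, is only transported, and with our sign convention the fluid with larger $\rho$ rises. Viscosity slows the fluid down, but nothing prevents $\rho$ from forming small scales. The question is how fast it can do so.

Global regularity for \eqref{eq:B} goes back to Chae~\cite{C} and Hou and Li~\cite{HL}; for bounded domains see \cite{LPZ,HKZ}, and \cite{He} for $L^2$ data. Ju~\cite{J} bounded $\nrm{\rho}_{H^1}$ by $Ce^{Ct^2}$, and Kukavica and Wang~\cite{KW} by $Ce^{Ct}$. The decay of the velocity under the Lions boundary condition is due to Doering, Wu, Zhao, and Zheng~\cite{DWZZ}. The result closest to ours is the main theorem of Kukavica, Massatt, and Ziane~\cite{KMZ}. For $\rho_0\in H^1$, it states that $Au$ is bounded in $L^2$, where $A$ is the Stokes operator, that $\nabla u$ and $Au-\PP(\rho e_2)$ tend to zero in $L^2$, and that
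\begin{equation}\label{eq:KMZ}
\nrm{\rho(t)}_{H^1}\le C_\epsilon e^{\epsilon t}\qquad\text{for every }\epsilon>0 .
\end{equation}
Its authors ask whether $e^{\epsilon t}$ can be lowered to $e^{Ct^a}$ with $a<1$. Further asymptotic properties were found in \cite{AKZ,AJ}. As for lower bounds, Kiselev, Park, and Yao~\cite{KPY} proved algebraic growth for a class of symmetric solutions in the plane and on the torus, together with an upper bound $e^{Ct^a}$, $a<1$, for that class. Growth without a rate, for a related system in bounded domains, is shown in \cite{JZ}. We do not know of an earlier example of a solution in a bounded domain whose density gradient grows faster than every power of $t$.

In this paper, we consider the problem in the whole scale $W^{1,q}$, down to the endpoint $q=1$, and we prove lower bounds for individual solutions. In the first theorem, Theorem~\ref{T01}, we extend the conclusions of \cite{KMZ} to $\rho_0\in W^{1,1}$ and show that the velocity tends to zero in the Lipschitz norm. If $\nabla\rho_0\in L\log^\beta L$, the gradient is bounded by $\exp(o(t/\log^\beta t))$. For $q>1$, a stretched exponential bound follows by interpolation; this is the easy part of the paper.

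In the second theorem, Theorem~\ref{T02}, we prove that the rate $o(t/\log^\beta t)$ is optimal for every $\beta\ge0$. In a symmetric smooth domain, such as a disc, every prescribed smaller rate is exceeded by a generic even solution. Thus $e^{\epsilon t}$ is the true bound in $W^{1,1}$, and there the question of \cite{KMZ} has a negative answer. For $1<q<2$, generic even solutions exceed $\exp(t^b)$ along a sequence of times, with $b\to1$ as $q\to1$. In the last theorem, Theorem~\ref{T03}, we obtain stretched exponential growth of the norm in \eqref{eq:KMZ} itself, for generic small, even, nonnegative $H^1$ densities released from rest, in a convex domain which is smooth except at its lowest point.

The growth is produced by a small rising drop. A drop of size $\ell$ and density $\lambda/\ell$ has $W^{1,1}$ norm of order $\lambda$, and it compresses the fluid in front of it at a rate of order $\lambda$. There are two difficulties. First, the drop has to survive for a number of turnover times which is a power of $1/\ell$, while Gronwall's inequality gives only a logarithm. The natural candidate is the round Hadamard--Rybczy\'nski drop (cf.~\cite{M}), but its boundary passes through stagnation points, and in three-dimensional simulations it sheds mass and takes a toroidal shape~\cite{BM}. We therefore use a nearby traveling wave with two lobes, whose boundary has no stagnation points. It has at most finitely many unstable directions, which we remove by Brouwer's theorem, as is customary in the construction of unstable solutions (cf.~\cite{CMM}). Second, the drop has to be sheltered from the rest of the solution, whose long time dynamics is unknown. In a smooth domain, we place it near a boundary point on the axis of symmetry, where the gradient of every symmetric velocity field vanishes. Near a corner, we use a weighted energy inequality of Saint-Venant type (cf.~\cite{Kn}). The final step is a Baire category argument, as in \cite{Ha,AS}.

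We do not determine the optimal exponent for any $q>1$. We also do not obtain a lower bound for individual $H^1$ solutions in a smooth domain; the obstruction is explained after the proof of Theorem~\ref{T02}.

\section{Main theorems}\label{sec02}

We consider two kinds of domains. A \emph{smooth domain} is a bounded connected open set with smooth boundary. A \emph{corner domain of aperture} $\alpha\in(0,1/2]$ is a convex open subset of $\{|x_1|<\alpha x_2,\ x_2<1\}$ which is symmetric about the $x_2$-axis, coincides with this set near the origin, and has a smooth boundary away from the origin.

As in \cite{CF}, let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$. Let $\PP\colon L^2\to H$ be the Leray projector, and let $A=-\PP\Delta$, with $D(A)=H^2\cap V$. We denote by $\St f$ the solution of the stationary Stokes problem with force $f$ and no-slip boundary condition. For both kinds of domains,
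\begin{equation}\label{eq:S}
\nrm{\St f}_{W^{2,p}}\le C_p\nrm{f}_{L^p},\qquad 1<p<\infty .
\end{equation}
For smooth domains, see \cite[Theorem~IV.6.1]{Ga}. For corner domains, see \cite{KO} and \cite[Section~7.3]{Gr}; the range of $p$ is unrestricted because the opening angle is less than $\pi/2$, so that all singular exponents have real part greater than~$2$ (cf.~\cite{D}).

By a \emph{solution} of \eqref{eq:B}--\eqref{eq:BC} we mean a pair $(u,\rho)$ which satisfies the momentum equation and the initial condition, and for which
\[
u\in L^\infty_\loc([0,\infty);D(A))\cap W^{1,\infty}_\loc([0,\infty);H)\cap L^1_\loc([0,\infty);W^{1,\infty}),
\qquad \rho(t)=\rho_0\circ X_t^{-1},
\]
where $X_t$ is the flow of $u$. For $\beta\ge0$, let $Z_\beta=L\log^\beta L$ be the Orlicz space of the function $s\log^\beta(e+s)$, so that $Z_0=L^1$. The letter $Y$ stands for $Z_\beta$ or for $L^q$ with $1\le q<\infty$. The space $W^1Y$ is defined by the norm $\nrm{\rho}_{L^1}+\nrm{\nabla\rho}_Y$. Note that $W^1Y\subset W^{1,1}\subset L^2$. Since $X_t$ preserves the measure,
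\begin{equation}\label{eq:Lambda}
\nrm{\nabla\rho(t)}_Y\le \nrm{\nabla\rho_0}_Y\,e^{\Lambda(t)},
\qquad \Lambda(t)=\int_0^t\nrm{\nabla u}_{L^\infty}\,ds .
\end{equation}

The first theorem contains the upper bounds.

\begin{thm}\label{T01}
Let $\Omega$ be a smooth domain or a corner domain, and let $(u_0,\rho_0)\in D(A)\times W^{1,1}(\Omega)$. Then \eqref{eq:B}--\eqref{eq:BC} has a unique solution. It satisfies $\nrm{Au}_{L^2}\le C$, where $C$ depends only on $\Omega$, $\nrm{Au_0}_{L^2}$, and $\nrm{\rho_0}_{L^2}$, and
\begin{equation}\label{eq:decay}
\nrm{u}_{W^{1,\infty}}+\nrm{Au-\PP(\rho e_2)}_{L^2}\to0\qquad\text{as }t\to\infty .
\end{equation}
Moreover, the exponent in \eqref{eq:Lambda} obeys the following bounds.
\begin{enumerate}
\item[(i)] If $\nabla\rho_0\in Z_\beta$ with $\beta\ge0$, then $\Lambda(t)=o(t/\log^\beta t)$. In particular, $\nrm{\rho(t)}_{W^{1,1}}\le C_\epsilon e^{\epsilon t}$ for every $\epsilon>0$.
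\item[(ii)] If $\rho_0\in W^{1,q}$ with $1<q<2$, then $\Lambda(t)\le C(1+t^{a_q})$, where $a_q=(2q-1)/(3q-2)$ and $C$ depends on $\Omega$, $q$, and the norms of the data. For $\rho_0\in H^1$, this gives every exponent above $3/4$.
\end{enumerate}
\end{thm}

We call a scalar function \emph{even} if it is even in $x_1$, and a vector field \emph{symmetric} if its first component is odd and its second component is even in $x_1$. A set is \emph{residual} if it contains a dense $G_\delta$ set. The next theorem shows that (i) is optimal, and that in (ii) the stretched exponential form of the bound cannot be avoided.

\begin{thm}\label{T02}
Let $\Omega$ be a smooth domain which is symmetric about the $x_2$-axis, and let $u_0\in D(A)$ be symmetric, for instance $u_0=0$.
\begin{enumerate}
\item[(i)] Let $\beta\ge0$, and let $\omega$ be a positive function with $\omega(t)\to0$ as $t\to\infty$. Then, for $\rho_0$ in a residual subset of the even functions in $W^1Z_\beta$,
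\[
\limsup_{t\to\infty}\frac{\log\nrm{\nabla\rho(t)}_{Z_\beta}}{\omega(t)\,t/\log^\beta t}=\infty .
\]
\item[(ii)] There is an absolute constant $C_0>0$ such that, for $1<q<2$ and $\rho_0$ in a residual subset of the even functions in $W^{1,q}$,
\[
\limsup_{t\to\infty}t^{-b}\log\nrm{\nabla\rho(t)}_{L^q}=\infty
\qquad\text{for all }b<b_q=\frac{2-q}{2-q+C_0(q-1)} .
\]
\end{enumerate}
\end{thm}

The last theorem concerns the $H^1$ norm.

\begin{thm}\label{T03}
There are absolute constants $\alpha_0>0$ and $b>0$ with the following property. Let $\Omega$ be a corner domain of aperture $\alpha\le\alpha_0$, let $u_0=0$, and let $\epsilon_0>0$ be sufficiently small, depending on $\Omega$. Then, for $\rho_0$ in a residual subset of
\[
\{\rho_0\in H^1(\Omega):\rho_0\text{ is even and }0\le\rho_0\le\epsilon_0\},
\]
we have $\limsup_{t\to\infty}t^{-b}\log\nrm{\nabla\rho(t)}_{L^2}=\infty$.
\end{thm}

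\section{Proofs for the global bounds}\label{sec03}

Throughout the paper, we write
\begin{equation}\label{eq:F}
F=u_t+u\cdot\nabla u,\qquad\text{so that}\qquad u=\St(\rho e_2-F).
\end{equation}
The first lemma follows the energy method of \cite{KMZ}. The point is that only the $L^2$ norm of the density is used.

\begin{lemma}\label{L01}
Let $(u_0,\rho_0)\in D(A)\times W^{1,1}$. Then there is a solution such that $u_t\in L^2_\loc([0,\infty);V)$ and
\begin{equation}\label{eq:apriori}
\int_0^\infty\nrm{\nabla u}_{L^2}^2\,dt+\sup_{t\ge0}\nrm{Au}_{L^2}\les1,
\qquad
\nrm{F(t)}_{L^p}\le C_p(1+t^{-1/2}),\quad p<\infty,
\end{equation}
with constants depending on the data only through $\nrm{Au_0}_{L^2}$ and $\nrm{\rho_0}_{L^2}$. Also, $\nrm{\nabla u}_{L^2}+\nrm{F}_{L^2}\to0$ as $t\to\infty$, and for $0<r\le1$ and $M\ge0$,
\begin{equation}\label{eq:Lip}
\nrm{\nabla u(t)}_{L^\infty}\les r^{-1}\nrm{\nabla u(t)}_{L^2}+I(M)+r^{1/2}(M+1+t^{-1/2}),
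\qquad I(M)=\int_M^\infty|\{|\rho_0|>s\}|^{1/2}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We begin with a~priori estimates. As in \cite{DWZZ,KMZ},
\[
\frac12\frac{d}{dt}\bigl(\nrm{u}_{L^2}^2+\nrm{\rho-x_2}_{L^2}^2\bigr)+\nrm{\nabla u}_{L^2}^2=0,
\qquad
\frac{d}{dt}\nrm{\nabla u}_{L^2}^2+\nrm{Au}_{L^2}^2\les\nrm{\nabla u}_{L^2}^4+1 .
\]
Hence $\nrm{\nabla u}_{L^2}^2$ is integrable on $(0,\infty)$, and the uniform Gronwall lemma shows that it is bounded. Its derivative is then bounded from above, so it tends to zero. Also, the integrals of $\nrm{Au}_{L^2}^2$, and thus of $\nrm{u}_{L^\infty}^2$ and $\nrm{u_t}_{L^2}^2$, over intervals of unit length are bounded.

The function $w=u_t$ solves $w_t+Aw=\mathcal G$, where $\mathcal G=-\PP\bigl(\nabla\cdot(u\otimes w+w\otimes u)+\nabla\cdot(\rho u)e_2\bigr)$ satisfies
\[
\nrm{\mathcal G}_{V'}\les\nrm{u}_{L^\infty}(1+\nrm{w}_{L^2}).
\]
Therefore, $\frac{d}{dt}\nrm{w}_{L^2}^2+\nrm{\nabla w}_{L^2}^2\les\nrm{u}_{L^\infty}^2(1+\nrm{w}_{L^2}^2)$. Since $\nrm{w(0)}_{L^2}\les1$, the uniform Gronwall lemma gives $\nrm{w}_{L^2}\les1$. The equation then yields $\nrm{Au}_{L^2}\les1$, and $\nrm{u}_{L^\infty}\to0$ by Agmon's inequality. For $0\le\sigma<1/2$, Duhamel's formula gives
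\[
\nrm{A^\sigma w(t)}_{L^2}\les t^{-\sigma}e^{-ct}+\int_0^t(t-s)^{-\sigma-1/2}e^{-c(t-s)}\nrm{u(s)}_{L^\infty}\,ds .
\]
As $D(A^\sigma)\subset H^{2\sigma}$ and $\nrm{u\cdot\nabla u}_{L^p}\les\nrm{u}_{L^\infty}\nrm{u}_{H^2}$, the claims about $F$ follow.

These estimates apply to the approximations in which the momentum equation is projected onto finitely many eigenfunctions of $A$ and the density is transported exactly. A subsequence converges to a weak solution with the same bounds. By \cite{DL}, $\rho(t)$ has the same distribution function as $\rho_0$.

It remains to prove \eqref{eq:Lip}. By \eqref{eq:S} and the Gagliardo--Nirenberg inequality, $\nrm{\nabla\St f}_{L^\infty}\les\nrm{f}_{L^{3/2}}^{1/2}\nrm{f}_{L^3}^{1/2}$. If $|f|\le1_U$, the right-hand side is at most $|U|^{1/2}$. Hence the function $\rho^M=\int_M^\infty(\operatorname{sgn}\rho)1_{\{|\rho|>s\}}\,ds$ satisfies $\nrm{\nabla\St(\rho^Me_2)}_{L^\infty}\les I(M)$. Since $|\rho-\rho^M|\le M$, the field $u-\St(\rho^Me_2)$ is bounded in $W^{2,4}\subset C^{1,1/2}$ by $C(M+1+t^{-1/2})$. Comparing $\nabla u(x)$ with its average over $\Omega\cap B(x,r)$, we obtain \eqref{eq:Lip}.

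By the relative isoperimetric inequality and the coarea formula,
\begin{equation}\label{eq:coarea}
I(M)\les\int_{\{|\rho_0|>M\}}|\nabla\rho_0|\,dx,\qquad M\ge2\nrm{\rho_0}_{L^1}/|\Omega| .
\end{equation}
Thus $I(M)<\infty$, so that $u\in L^1_\loc W^{1,\infty}$ and $\rho(t)=\rho_0\circ X_t^{-1}$.
\end{proof}

Next, we prove uniqueness and continuous dependence, using the maximal function as in \cite{CDL}.

\begin{lemma}\label{L02}
The solution is unique. If $u_0$ is fixed and $\rho_0^i\to\rho_0$ in $W^{1,1}$, then $u^i\to u$ and $X^i\to X$ uniformly on $\overline\Omega\times[0,T]$, for every $T$.
\end{lemma}

\begin{proof}
Let $(\tilde u,\tilde\rho)$ be another solution with the initial velocity $u_0$ and the flow $\tilde X$. Set $w=\tilde u-u$ and $y(t)=\nrm{w(t)}_{L^2}^2+\int_0^t\nrm{\nabla w}_{L^2}^2$. We have
\[
\int(\tilde\rho-\rho)w_2=\int(\tilde\rho_0-\rho_0)\,w_2\circ\tilde X+\int\rho_0\,(w_2\circ\tilde X-w_2\circ X)
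\les\bigl(\nrm{\tilde\rho_0-\rho_0}_{L^2}+\nrm{\tilde X-X}_{L^\infty}\bigr)\nrm{\nabla w}_{L^2},
\]
since the difference quotients of $w$ are bounded by the maximal function of $\nabla w$ at the two endpoints. As $w$ is bounded in $H^2$, the Brezis--Gallouet inequality gives $\nrm{w}_{L^\infty}\les k^{1/2}\nrm{\nabla w}_{L^2}+e^{-k}$ for all $k\ge1$. Therefore, on $[0,T]$,
\[
\nrm{\tilde X_t-X_t}_{L^\infty}^2\les\Bigl(\int_0^t\nrm{w}_{L^\infty}\Bigr)^2\les ky(t)+e^{-2k}.
\]
With $k=\log(e+1/y)$, the energy estimate for $w$ becomes $y'\les y\log(e+1/y)+\nrm{\tilde\rho_0-\rho_0}_{L^2}^2$. Both claims follow from Osgood's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T01}]
Existence, uniqueness, and the bound on $Au$ are contained in Lemmas~\ref{L01} and~\ref{L02}. Letting $t\to\infty$, then $r\to0$, and then $M\to\infty$ in \eqref{eq:Lip}, we get $\nrm{\nabla u}_{L^\infty}\to0$. Since $Au-\PP(\rho e_2)=-\PP F$, this proves \eqref{eq:decay}.

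For (i), we split the integral in \eqref{eq:coarea} according to whether $|\nabla\rho_0|\le M^{1/2}$. Since $|\{|\rho_0|>M\}|\les1/M$,
\[
I(M)\les M^{-1/2}+\frac{1}{\log^\beta M}\int_{\{|\nabla\rho_0|>M^{1/2}\}}|\nabla\rho_0|\log^\beta(e+|\nabla\rho_0|)\,dx=o(\log^{-\beta}M).
\]
Integrating \eqref{eq:Lip} over $(0,t)$ with $r=t^{-1/3}$ and $M=t^{1/12}$ gives $\Lambda(t)\les t^{11/12}+tI(t^{1/12})$ for $t\ge1$, which proves (i).

For (ii), we have $\rho_0\in L^p$ with $p=2q/(2-q)>2$, so that $\nrm{u}_{W^{2,p}}\les1+t^{-1/2}$ by \eqref{eq:F} and \eqref{eq:apriori}. With $\sigma=(p-2)/(2p-2)$,
\[
\nrm{\nabla u}_{L^\infty}\les\nrm{\nabla u}_{L^2}^{\sigma}\nrm{u}_{W^{2,p}}^{1-\sigma}\les\nrm{\nabla u}_{L^2}^{\sigma}(1+t^{-1/2}).
\]
H\"older's inequality and \eqref{eq:apriori} give $\Lambda(t)\les1+t^{1-\sigma/2}$, and $1-\sigma/2=a_q$.
\end{proof}

\section{A traveling wave}\label{sec04}

In this section, we work in the whole plane. We write $B_r=B(0,r)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and we set
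\[
K(y)=-\frac{1}{4\pi}\,y_1\log|y|,\qquad \Psi[f]=K*f .
\]
The field $\nabla^\perp\Psi[f]$ solves the stationary Stokes system with the force $fe_2$. Since $|\nabla^jK|\les|y|^{1-j}$ for $j\ge2$, we have
\begin{equation}\label{eq:K}
|\nabla K(y)-\nabla K(y')|\les|y-y'|^{1/2}\bigl(|y|^{-1/2}+|y'|^{-1/2}\bigr),
\end{equation}
and if $|f|\le2$ is supported in $\overline B_2$, then
\begin{equation}\label{eq:Psi}
\nrm{\Psi[f]}_{C^2(\overline B_3)}\les\nrm{f}_{L^1}^{1/2},\qquad \nrm{\Psi[f]}_{C^{2,1/2}(\overline B_3)}\les1 .
\end{equation}

We shall also replace thin layers by densities on a curve. Let $\gamma$ be a regular parametrization of a $C^2$ Jordan curve in $B_2$, and let $\Theta(y)$ be the parameter of the point of the curve nearest to $y$. Put
\[
\Psi_\gamma[h](y)=\int K(y-\gamma(\vartheta))h(\vartheta)\,d\vartheta .
\]
If $f$ is supported at a small distance $O(\delta)$ from the curve, its \emph{projection} $h$ is defined by $\int\phi h\,d\vartheta=\int f\,\phi(\Theta)\,dy$ for all $\phi$. The function $|y-\cdot|^{-1/2}$ is integrable along the curve and its parallels, uniformly in $y$. Thus \eqref{eq:K} gives
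\begin{equation}\label{eq:layer}
\nrm{h}_{L^\infty}\les\delta\nrm{f}_{L^\infty},\qquad
\nrm{\nabla\Psi[f]-\nabla\Psi_\gamma[h]}_{L^\infty(B_3)}\les\delta^{3/2}\nrm{f}_{L^\infty},\qquad
\nrm{\nabla\Psi_\gamma[h]}_{C^{1/2}(\overline B_3)}\les\nrm{h}_{L^\infty}.
\end{equation}

\begin{lemma}\label{L03}
There is an open set $E\Subset B_2$, symmetric about both axes, such that $\psi=\Psi[1_E]+y_1/16$ has the following properties.
\begin{enumerate}
\item[(a)] The set $E^+=E\cap\{y_1>0\}$ is bounded by a single $C^{2,1/2}$ Jordan curve $\Gamma\subset\{y_1>0\}$. For some $\eta>0$, we have $\psi=\eta$ and $\nabla\psi\ne0$ on $\Gamma$, and $\psi>\eta$ in $E^+$.
\item[(b)] There is a point $y^*\in B_2$ on the $y_2$-axis such that $\partial_1\psi(y^*)=0$ and $\partial_{12}\psi(y^*)<-1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The round drop.} For $f$ even in $y_1$, let
\[
\chi[f]=\frac{\Psi[f]}{y_1}=\int_0^1\partial_1\Psi[f](sy_1,y_2)\,ds .
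\]
The function $g_0=\chi[1_{B_1}]+1/16$ is given by
\[
g_0=\frac{1-|y|^2}{16}\quad\text{for }|y|\le1,\qquad g_0=\frac{1-|y|^{-2}}{16}-\frac{\log|y|}{4}\quad\text{for }|y|\ge1 .
\]
Indeed, outside the disc $\Psi[1_{B_1}]=\pi(K+\Delta K/8)$, by the mean value formula for biharmonic functions. Inside, it is biharmonic and equal to $y_1$ times a radial function, so it is determined by $C^1$ matching. Note that $g_0$ has a negative radial derivative away from the origin, equal to $-1/8$ on the unit circle.

\emph{The linearization.} Let $\gamma_0(\vartheta)=(\sin\vartheta,\cos\vartheta)$, and let $\mathcal C$ be the space of continuous, even, $\pi$-periodic functions. For $h\in\mathcal C$, let $\mathcal Ah$ be the restriction of $8\Psi_{\gamma_0}[h]/y_1$ to the unit circle. By \eqref{eq:layer}, $\mathcal A$ is compact on $\mathcal C$. We claim that $I-\mathcal A$ is invertible. The Fourier series of $\log|\gamma_0(\vartheta)-\gamma_0(\vartheta')|$ gives
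\[
\sin\vartheta\,\mathcal Ah=2\bigl(\sin\vartheta\,\mathcal Mh-\mathcal M(h\sin\vartheta)\bigr),
\]
where $\mathcal Me^{ij\vartheta}=|j|^{-1}e^{ij\vartheta}$ for $j\ne0$ and $\mathcal M1=0$. Suppose that $h=\sum_{j\text{ even}}h_j\cos j\vartheta$ solves $h=\mathcal Ah$. Comparing the coefficients of $\sin j\vartheta$ for odd $j\ge3$, we find
\[
\Bigl(1-\frac{2}{j(j-1)}\Bigr)h_{j-1}=\Bigl(1+\frac{2}{j(j+1)}\Bigr)h_{j+1}.
\]
Hence $h_j$ converges to a nonzero multiple of $h_2$. Since $h_j\to0$, the function $h$ is constant, and $h=0$ because $\mathcal A1=-2$. The claim follows from the Fredholm alternative.

\emph{Nearby drops.} Fix a small $\epsilon>0$, and then a much smaller $\eta>0$. Let $\mathcal B\subset\mathcal C\times L^1(B_2)$ be the closed convex set of pairs $(h,m)$ such that $\nrm{h}_{L^\infty}\le\epsilon$, the function $m$ is even in both variables, $0\le m\le1$, and $\nrm{m}_{L^1}\le\epsilon^4$. For $(h,m)\in\mathcal B$, put
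\[
U_h=\{r\gamma_0(\vartheta):0\le r<1+h(\vartheta)\},\qquad g=\chi[1_{U_h}-m]+\frac1{16}.
\]
By \eqref{eq:Psi}, the function $y_1g$ depends continuously on $(h,m)$, ranges in a compact subset of $C^2(\overline B_3)$, and is $O(\epsilon^{1/2})$-close to $y_1g_0$ in $C^2$. In particular, $\nrm{g-g_0}_{C^1}\les\epsilon^{1/2}$, and thus $\{g>0\}\cap B_2=U_{\tilde h}$ for a $C^1$ function $\tilde h\in\mathcal C$.

The projection of $1_{U_h}-1_{B_1}$ is $h+h^2/2$, and $\nrm{\chi[m]}_{L^\infty}\les\epsilon^2$. Hence \eqref{eq:layer} shows that $\nrm{g-g_0}_{L^\infty}\les\epsilon$, and that $8(g-g_0)=\mathcal Ah+O(\epsilon^{3/2})$ on the unit circle. Expanding the equation $g((1+\tilde h)\gamma_0)=0$, we obtain first $\tilde h=O(\epsilon)$ and then
\begin{equation}\label{eq:tildeh}
\tilde h=\mathcal Ah+O(\epsilon^{3/2}).
\end{equation}

In the closed right half of the unit disc, the only critical points of $y_1g_0$ are $(0,\pm1)$ and a nondegenerate maximum at $(3^{-1/2},0)$. Near $(0,\pm1)$, we have $\partial_2(y_1g)=y_1\partial_2g\ne0$ for $y_1>0$. Therefore, $y_1g$ has exactly one critical point in the simply connected set $U_{\tilde h}\cap\{y_1>0\}$. It is a maximum, with a value larger than $\eta$. In this set, $\{y_1g=\eta\}$ is thus a union of regular Jordan curves. Each of them encloses the maximum, and there would be another critical point between any two of them. So there is exactly one curve.

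\emph{The fixed point.} Define a map $(h,m)\mapsto(h^\sharp,m^\sharp)$ by
\[
h^\sharp=(I-\mathcal A)^{-1}(\tilde h-\mathcal Ah),\qquad m^\sharp=1_{\{g>0,\ |y_1|g\le\eta\}} .
\]
We have $\nrm{h^\sharp}_{L^\infty}\les\epsilon^{3/2}$ by \eqref{eq:tildeh}, and $\nrm{m^\sharp}_{L^1}\les\eta^{1/2}$. Thus $\mathcal B$ is mapped into itself. The level sets which define $m^\sharp$ are null sets, so $\tilde h$ and $m^\sharp$ depend continuously on $y_1g\in C^2$. Since $\mathcal A$ is compact, the map is continuous and has a relatively compact range. Schauder's theorem gives a fixed point, at which $h=\tilde h$ and $1_{U_h}-m=1_E$ with $E=\{y\in B_2:|y_1|g>\eta\}$. Then $\psi=y_1g$, and (a) holds. Property (b) holds at $y^*=(0,1+h(0))$, because $\partial_1\psi=g$ on the axis.
\end{proof}

We fix $E$, $\psi$, and $\Gamma$ from now on, and regard constants which depend on them as absolute. We parametrize $\Gamma$ by the solution of $\gamma'=\nabla^\perp\psi(\gamma)$ with $\gamma(0)$ on the $y_1$-axis. It is periodic, and we denote its parameter circle by $\T$. Near $\Gamma$, the pair $(\psi,\Theta)$ is a system of $C^{1,1/2}$ coordinates. Its Jacobian is $\nabla^\perp\psi\cdot\nabla\Theta$, which equals $1$ on $\Gamma$, and so
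\begin{equation}\label{eq:Jac}
\nabla^\perp\psi\cdot\nabla\Theta=1+O(|\psi-\eta|^{1/2}).
\end{equation}
Let $\bar\gamma=(-\gamma_1,\gamma_2)$ and $\Psi_*[h]=\Psi_\gamma[h]+\Psi_{\bar\gamma}[h]$. The linearized motion of the boundary is governed by the operator
\[
Lh=-h'+\mathcal Kh,\qquad \mathcal Kh=(\Psi_*[h]\circ\gamma)',
\]
which we consider on $H^{-1}(\T)$.

The functions $K(y-\gamma(\cdot))$ and $K(y-\bar\gamma(\cdot))$ are bounded in $H^1(\T)$, uniformly in $y\in\Gamma$. Hence $h\mapsto\Psi_*[h]\circ\gamma$ is a Hilbert--Schmidt operator from $H^{-1}$ to $L^2$, and $\mathcal K$ is compact on $H^{-1}$. Since $\gamma(-\vartheta)=(\gamma_1(\vartheta),-\gamma_2(\vartheta))$ and $K$ is even in $y_2$, the operator $\mathcal K$ anticommutes with the reflection $\vartheta\mapsto-\vartheta$. By Lemma~\ref{LA} in the Appendix, there are $k_0\ge1$ and a real projection $\Pi$ of finite rank, commuting with $e^{\tau L}$, such that
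\begin{equation}\label{eq:group}
\nrm{e^{-\tau L}\Pi}\les1,\qquad\nrm{e^{\tau L}(I-\Pi)}\les(1+\tau)^{k_0},\qquad\tau\ge0 .
\end{equation}

\section{Persistence of a small drop}\label{sec05}

In this section, $\Omega$ is a smooth or corner domain which is symmetric about the $x_2$-axis, $u_0\in D(A)$ is symmetric, and $\rho_0^a\in W^{1,1}\cap L^\infty$ is an even \emph{ambient} density. Given $\ell,\lambda\in(0,1]$ and a height $d$, a \emph{drop} is an even function $\rho^b_0\in C^1_c(B(de_2,2\ell))$ such that $0\le\rho_0^b\le2\lambda/\ell$. For the solution with the data $(u_0,\rho_0^a+\rho_0^b)$, which is symmetric by uniqueness, we write
\[
\rho^a=\rho_0^a\circ X_t^{-1},\qquad\rho^b=\rho_0^b\circ X_t^{-1},\qquad u^e=u-\nabla^\perp\Psi[\rho^b].
\]
The field $u^e$ collects the effects of the walls, the inertia, and the ambient density. We show that if it is polynomially small, then some drop survives for polynomially many turnover times. Let $N=6(k_0+3)$.

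\begin{prop}\label{P01}
Let $n$ be larger than an absolute constant, let $T=n/\lambda$, and let $B^*=B(de_2,r)\subset\Omega$, where $r\ge n^2\ell\log(e/\ell)$. Assume that, for every drop,
\begin{equation}\label{eq:quiet}
\int_0^T\bigl(\nrm{\nabla u^e}_{L^\infty(B^*)}+r^{-1}\nrm{u^e}_{L^\infty(B^*)}\bigr)\,dt\le n^{-2N}.
\end{equation}
Then there are a drop and a point $x^*\in\Omega$ on the $x_2$-axis such that, with absolute constants,
\begin{equation}\label{eq:cost}
\nrm{\nabla\rho_0^b}_{L^1}\les\lambda,\qquad\nrm{\nabla\rho_0^b}_{L^\infty}\les\lambda\ell^{-2}n^{2N},
\end{equation}
and
\begin{equation}\label{eq:compress}
|\partial_2X_T(x^*)|\le e^{-n/20}.
\end{equation}
\end{prop}

\begin{proof}
Set $\delta=n^{-N}$.

\emph{Step 1: The moving frame.} For a given drop, let $m=(\lambda\ell)^{-1}\int\rho_0^b\les1$, and define $\zeta(t)$ by
\[
\dot\zeta=u_2^e(\zeta e_2,t)-\lambda\ell\Bigl(\frac1{16}+\frac{m\log\ell}{4\pi}\Bigr),\qquad\zeta(0)=d .
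\]
By \eqref{eq:quiet}, $|\zeta-d|\le r\delta^2+Cn\ell\log(e/\ell)\le r/2$ on $[0,T]$. We introduce the variables
\[
x=\zeta(t)e_2+\ell y,\qquad\tau=\lambda t,\qquad f(y,\tau)=\frac{\ell}{\lambda}\rho^b(x,t).
\]
Since $\nabla K(\ell y)=\nabla K(y)-(4\pi)^{-1}(\log\ell)e_1$ and $u_1^e=0$ on the axis, $f$ is transported by the divergence-free field
\[
w=\nabla^\perp\Bigl(\Psi[f]+\frac{y_1}{16}\Bigr)+\xi,\qquad\xi=\frac{u^e(\zeta e_2+\ell y)-u^e(\zeta e_2)}{\lambda\ell}.
\]
By \eqref{eq:quiet},
\begin{equation}\label{eq:xi}
\int_0^n\nrm{\xi}_{W^{1,\infty}(B_3)}\,d\tau\les\delta^2 .
\end{equation}
Let $\Phi_\tau$ be the flow of $w$. With $\theta=f-1_E$, we have $w=\nabla^\perp\psi+v$, where $v=\nabla^\perp\Psi[\theta]+\xi$.

\emph{Step 2: A family of drops.} By density, there is a linear map $z\mapsto\phi_z$ from the range of $\Pi$ to $C^\infty(\T)$ such that $\Pi\phi_z=z$. Let $S$ be a smooth nondecreasing function which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let $S_1\in C_c^\infty((1/2,1))$ have integral~$1$. For $|z|\le C_1n\delta^{3/2}$, with an absolute constant $C_1$ chosen below, let $f(0)$ be the even function which vanishes outside $E$ and is given in $E^+$ by
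\[
f(0)=S\Bigl(\frac{\psi-\eta}{\delta^2}\Bigr)+\frac1\delta S_1\Bigl(\frac{\psi-\eta}{\delta}\Bigr)\phi_z(\Theta).
\]
Then $0\le f(0)\le2$, $\nrm{\nabla f(0)}_{L^1}\les1$, and $\nrm{\nabla f(0)}_{L^\infty}\les\delta^{-2}$. Thus $f(0)$ defines a drop which satisfies \eqref{eq:cost}. By Lemma~\ref{L02}, the function $\zeta$ and the flow $\Phi$ depend continuously on $z$, and so does $f\in C([0,n];L^1)$.

For small $\sigma$, let $\NN_\sigma$ be the component of $\{|\psi-\eta|\le\sigma\}$ which contains $\Gamma$; it is a thin annulus. Put
\[
\Delta(\tau)=\max_{s\le\tau}\,\max_{y\in\NN_\delta}|\psi(\Phi_s(y))-\eta|,
\]
and let $\tau_z$ be the largest $\tau\le n$ such that $\Delta(\tau)+\delta\tau/n\le3\delta$. The left-hand side of this inequality is continuous in $(z,\tau)$ and strictly increasing in $\tau$. Hence $\tau_z$ is continuous in $z$.

For $\tau\le\tau_z$, we have $\Phi_\tau(\NN_\delta)\subset\NN_{3\delta}$. In particular, the winding number of $\Phi_\tau(\Gamma)$ about a point outside $\NN_{3\delta}$ does not change. It follows that $\theta$ is supported in $\NN_{3\delta}$ and its mirror image, and $|\theta|\le2$. By \eqref{eq:Psi} and \eqref{eq:layer},
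\begin{equation}\label{eq:crude}
\nrm{\nabla\Psi[\theta]}_{L^\infty(B_3)}\les\delta,\qquad\nrm{\nabla^2\Psi[\theta]}_{L^\infty(B_3)}\les\delta^{1/2}.
\end{equation}

\emph{Step 3: The equation for the layer.} For $\tau\le\tau_z$, let $h$ and $R$ be the projections onto $\Gamma$ of the restrictions of $\theta$ and of $\theta(w\cdot\nabla\Theta-1)$ to $\NN_{3\delta}$. By \eqref{eq:layer}, \eqref{eq:Jac}, and \eqref{eq:crude},
\[
\nrm{h}_{L^\infty}\les\delta,\qquad\nrm{R}_{L^\infty}\les\delta\bigl(\delta^{1/2}+\nrm{\xi}_{L^\infty(B_3)}\bigr),\qquad h(0)=\phi_z+O(\delta^{1/2}|z|+\delta^2).
\]
We test the transport equation for $f=1_E+\theta$ with $\phi(\Theta)$, cut off away from $\NN_{3\delta}$. On $\Gamma$, the outer normal is $-\nabla\psi/|\nabla\psi|$ and the arc length is $|\nabla\psi|\,d\vartheta$. Therefore,
\[
\frac{d}{d\tau}\int\phi h\,d\vartheta=\int\phi'(h+R)\,d\vartheta-\int\phi\,(v\cdot\nabla\psi)\circ\gamma\,d\vartheta .
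\]
On $\Gamma$, we have $-\nabla^\perp\Psi[\theta]\cdot\nabla\psi=\nabla\Psi[\theta]\cdot\gamma'$, and $\nabla\Psi[\theta]=\nabla\Psi_*[h]+O(\delta^{3/2})$ by \eqref{eq:layer}. Using \eqref{eq:xi}, we conclude that
\begin{equation}\label{eq:h}
h_\tau=Lh+G,\qquad\int_0^{\tau_z}\nrm{G}_{H^{-1}}\,d\tau\les n\delta^{3/2}.
\end{equation}

\emph{Step 4: The choice of $z$.} The map $\mathcal F(z)=e^{-\tau_zL}\Pi h(\tau_z)$ is continuous. By \eqref{eq:group} and \eqref{eq:h},
\[
\mathcal F(z)=\Pi h(0)+\int_0^{\tau_z}e^{-sL}\Pi G(s)\,ds=z+O(\delta^{1/2}|z|+n\delta^{3/2}),
\]
with a constant independent of $C_1$. If $C_1$ is large, then $z\mapsto z-\mathcal F(z)$ maps the ball $\{|z|\le C_1n\delta^{3/2}\}$ into itself. By Brouwer's theorem, $\mathcal F(z)=0$ for some $z$, which we now fix. (If $\Pi=0$, we take $z=0$.) Then $\Pi h(\tau_z)=0$. We solve \eqref{eq:h} backward from $\tau_z$ for $\Pi h$, and forward from $0$ for $(I-\Pi)h$. This gives
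\[
\nrm{h(\tau)}_{H^{-1}}\les n^{k_0+1}\delta^{3/2},\qquad\tau\le\tau_z .
\]

\emph{Step 5: The drop survives.} For $y\in B_3$, the function $k_y=\nabla K(y-\gamma(\cdot))$ is bounded in $L^2(\T)$, and $\nrm{k_y(\cdot+s)-k_y}_{L^1}\les|s|^{1/2}$ by \eqref{eq:K}. Its mollification at a scale $\varepsilon$ is therefore $O(\varepsilon^{1/2})$-close to $k_y$ in $L^1$ and has $H^1$ norm $O(\varepsilon^{-1})$. The same holds for $\bar\gamma$. With $\varepsilon=\delta^{1/3}$, we improve \eqref{eq:crude} to
\[
\nrm{\nabla\Psi[\theta]}_{L^\infty(B_3)}\les\delta^{3/2}+\varepsilon^{1/2}\nrm{h}_{L^\infty}+\varepsilon^{-1}\nrm{h}_{H^{-1}}\les n^{k_0+1}\delta^{7/6}.
\]
Along the flow, $\psi$ changes at the rate $v\cdot\nabla\psi$. Hence, by \eqref{eq:xi} and the choice of $N$,
\[
\Delta(\tau_z)\le\delta+Cn^{k_0+2}\delta^{7/6}=\delta(1+C/n)<2\delta .
\]
This is only possible if $\tau_z=n$.

\emph{Step 6: Compression.} The $y_2$-axis is invariant, and the velocity along it is $\partial_1\psi+v_2$. By Lemma~\ref{L03}(b), $\partial_1\psi$ vanishes at $y^*$, and its derivative along the axis is less than $-1/10$ in a fixed neighborhood of $y^*$. By \eqref{eq:xi} and \eqref{eq:crude}, $\int_0^n\nrm{v}_{W^{1,\infty}(B_3)}\,d\tau\les n\delta^{1/2}$, which is small. Therefore, $\Phi_\tau(y^*)$ stays in this neighborhood for $\tau\le n$, and
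\[
|\partial_2\Phi_n(y^*)|=\exp\int_0^n\partial_2w_2(\Phi_\tau(y^*),\tau)\,d\tau\le e^{1-n/10}\le e^{-n/20}.
\]
This is \eqref{eq:compress}, with $x^*=de_2+\ell y^*$.
\end{proof}

\section{Proofs for the lower bounds}\label{sec06}

We first reduce both theorems to \eqref{eq:compress}. Let $\XX$ be either the space of even functions in $W^1Y$, or the set in Theorem~\ref{T03}, in which case $Y=L^2$. It is a complete metric space.

\begin{lemma}\label{L04}
Let $\varphi$ be a positive function on $[2,\infty)$. Assume that, for every $\rho_0^a$ in a dense subset of $\XX$, every $\epsilon>0$, and every $j\ge2$, there is a bounded $\rho_0\in\XX$ with $\nrm{\rho_0-\rho_0^a}_{W^1Y}\le\epsilon$ whose flow satisfies \eqref{eq:compress} at a point $x^*\in\Omega$ of the axis, for some $T\ge j$ and $n\ge j(1+\varphi(T))$. In the case of Theorem~\ref{T03}, assume also that $\sup\rho_0<\epsilon_0$. Then
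\[
\limsup_{t\to\infty}\frac{\log\nrm{\nabla\rho(t)}_Y}{\varphi(t)}=\infty
\]
on a residual subset of $\XX$.
\end{lemma}

\begin{proof}
For an integer $i\ge2$, let $\XX_i$ be the set of data such that $\nrm{\nabla\rho(t)}_Y\le e^{i\varphi(t)}$ for all $t\ge i$. It is closed, by Lemma~\ref{L02} and the lower semicontinuity of the norm under convergence in distributions. By Baire's theorem, it suffices to show that its interior is empty.

Suppose that $\XX_i$ contains a ball of radius $4\epsilon$ about a point $\rho_0^a$ of the dense subset. Take $j\ge i$, and let $\rho_0$, $T$, $n$, and $x^*$ be as in the assumption. For data in a bounded subset of $L^\infty$, we have $\nrm{u}_{W^{2,4}}\les1+t^{-1/2}$, so the maps $X_T$ are bounded in $C^{1,1/2}$. The proof of Lemma~\ref{L02} then shows that $X_T\in C^1$ depends continuously on the data in the $L^\infty$ norm. Hence there is a disc $B\subset\Omega$ centered at $x^*$ on which $|\partial_2\tilde X_T|\le2e^{-n/20}$, for all data $\tilde\rho_0\in\XX$ sufficiently close to $\rho_0$ in $L^\infty$. Shrinking $B$, we may assume that $\nrm{\nabla\rho_0}_{Y(B)}\le\epsilon/8$.

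Let $\phi\in C_c^\infty(B)$ be even and nonnegative, with $\nrm{\phi}_Y=\epsilon$, and let
\[
\tilde\rho_0=\rho_0+k^{-1}\phi\,(1+\sin kx_2).
\]
For large $k$, we have $\tilde\rho_0\in\XX_i$. Since $|\cos kx_2|\ge\cos^2kx_2$, which converges weakly to $1/2$, we also have $\nrm{\partial_2\tilde\rho_0}_{Y(B)}\ge\epsilon/4$. The chain rule gives $|\partial_2\tilde\rho_0|\le2e^{-n/20}|\nabla\tilde\rho(T)|\circ\tilde X_T$ on $B$. Thus
\[
\frac{\epsilon}{8}\,e^{n/20}\le\nrm{\nabla\tilde\rho(T)}_Y\le e^{i\varphi(T)},
\]
which is false for large $j$.
\end{proof}

In both proofs below, we set $\kappa=1/(8N+8)$. We also use that, for every drop, all $t\ge0$, and small $\varepsilon>0$,
\begin{equation}\label{eq:mass}
\nrm{\St(\rho^be_2)}_{L^\infty(\Omega)}+\nrm{\nabla\Psi[\rho^b]}_{L^\infty(\Omega)}\les\nrm{\rho^b}_{L^{2/(2-\varepsilon)}}\les\lambda\ell^{1-\varepsilon}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T02}]
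After a vertical translation, the lowest point of $\overline\Omega$ on the axis is the origin. By symmetry, the tangent to the boundary there is horizontal. Bounded functions are dense in $\XX$, by truncation, so we fix a bounded $\rho_0^a\in\XX$. Let $\nu\in(0,1)$, let $\ell$ be small, and take
\[
\ell^{1-\nu}\le\lambda\le1,\qquad d=\ell^{1-\nu/3},\qquad r=d/4,\qquad n=\ell^{-\kappa\nu}.
\]
Then $B(de_2,2r)\subset\Omega$ and $r\ge n^2\ell\log(e/\ell)$. We verify \eqref{eq:quiet}, with constants independent of $\ell$, $\lambda$, and the drop. By \eqref{eq:F},
\[
u^e=u^a+u^w,\qquad u^a=\St(\rho^ae_2-F),\qquad u^w=\St(\rho^be_2)-\nabla^\perp\Psi[\rho^b].
\]
Since $\nrm{\rho_0^b}_{L^2}\les\lambda\le1$, the bound \eqref{eq:apriori} is uniform. With $\mu=1-\nu/3$, it gives $\nrm{u^a}_{C^{1,\mu}}\les1+t^{-1/2}$.

At the origin, $\partial_1u^a=0$ by the boundary condition, $\partial_2u_2^a=0$ by incompressibility, and $\partial_2u_1^a=0$ by symmetry. Thus $u^a$ and $\nabla u^a$ vanish there, and
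\[
|\nabla u^a|+r^{-1}|u^a|\les d^\mu(1+t^{-1/2})\qquad\text{on }B^* .
\]
The field $u^w$ solves the homogeneous Stokes system in $\Omega$, so its components are biharmonic. By \eqref{eq:mass} with $\varepsilon=\nu/12$ and the interior gradient estimate,
\[
|\nabla u^w|+r^{-1}|u^w|\les\lambda\ell^{1-\nu/12}d^{-1}=\lambda\ell^{\nu/4}\qquad\text{on }B^* .
\]
Since $T=n/\lambda\ge1$ and $d^\mu/\lambda\le\ell^{\nu/3}$, the left-hand side of \eqref{eq:quiet} is $O(n\ell^{\nu/4})$. This is less than $n^{-2N}$ for small $\ell$, by the choice of $\kappa$. Proposition~\ref{P01} thus yields a drop which satisfies \eqref{eq:compress} and
\begin{equation}\label{eq:cost2}
\nrm{\rho_0^b}_{L^1}\les\lambda\ell,\qquad\nrm{\nabla\rho_0^b}_{L^1}\les\lambda,\qquad\nrm{\nabla\rho_0^b}_{L^\infty}\les\lambda\ell^{-2-\nu/4}.
\end{equation}

(i) Take $\nu=1/2$ and $\lambda=c\epsilon/\log^\beta(1/\ell)$, with a small constant $c>0$. By \eqref{eq:cost2},
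\[
\nrm{\rho_0^b}_{W^1Z_\beta}\le C\lambda\log^\beta(1/\ell)\le\epsilon .
\]
Since $\log T\ge\log n=(\kappa/2)\log(1/\ell)$, we have $n=\lambda T\gtrsim\epsilon T/\log^\beta T$. Let $\varphi(t)=\omega(t)t/\log^\beta t$. As $\ell\to0$, the quantities $T$, $n$, and $n/\varphi(T)$ all tend to infinity, and Lemma~\ref{L04} applies.

(ii) Take $\lambda=\ell^{1-\nu}$ with $\nu<\nu_q=4(2-q)/(5q-1)$. Interpolation in \eqref{eq:cost2} gives
\[
\nrm{\rho_0^b}_{W^{1,q}}\les\ell^{1-\nu-(2+\nu/4)(1-1/q)}\to0\qquad\text{as }\ell\to0 .
\]
Moreover, $n=T^{\kappa\nu/(\kappa\nu+1-\nu)}$. As $\nu\to\nu_q$, this exponent tends to $b_q$, with $C_0=9/(4\kappa)$. Hence Lemma~\ref{L04} applies with $\varphi(t)=t^b$ for every $b<b_q$. It remains to intersect the residual sets over a sequence of exponents increasing to $b_q$.
\end{proof}

In this proof, the drop must have $\lambda\gg d\gg\ell$ in order to dominate the ambient strain. A drop which is small in $H^1$ has $\lambda\ll\ell$, and this is why the argument stops at $q=2$. Near a sharp lowest corner, the following lemma provides a much better shelter. It expresses that light fluid cannot descend far into a narrow wedge.

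\begin{lemma}\label{L05}
There is an absolute constant $\alpha_0>0$ such that the following holds. Let $\Omega$ be a corner domain of aperture $\alpha\le\alpha_0$, let $u_0=0$, and let $0\le\rho_0\le\epsilon_0$, where $\epsilon_0\le1$ is sufficiently small depending on $\Omega$. Then $\nrm{u}_{L^\infty}\le1$, and for $0<d\le1$ and $s=x_2+d$,
\begin{equation}\label{eq:SV}
\int_0^\infty\!\!\int_\Omega\bigl(s^{-4}|\nabla u|^2+s^{-2}|u_t|^2\bigr)\,dx\,dt\les\int_\Omega s^{-3}\rho_0\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The kinetic energy inequality gives $\nrm{u}_{L^2}\le C(\Omega)\epsilon_0$. By \eqref{eq:apriori} and Agmon's inequality, $\nrm{u}_{L^\infty}\le1$ if $\epsilon_0$ is small. In the rest of the proof, the constants are absolute, and the norms are in $L^2(\Omega)$.

Write $u=\nabla^\perp\phi$ with $\phi\in H_0^2(\Omega)$, and set $D_1=\nrm{s^{-2}\nabla u}^2$ and $D_2=\nrm{s^{-1}u_t}^2$. The horizontal sections of $\Omega$ have length at most $2\alpha s$. Poincar\'e's inequality on each section gives
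\begin{equation}\label{eq:slice}
\nrm{s^{-4}\phi}\les\alpha\nrm{s^{-3}u},\qquad\nrm{s^{-3}u}\les\alpha D_1^{1/2},\qquad\nrm{s^{-2}\phi_t}\les\alpha D_2^{1/2}.
\end{equation}

We first test the momentum equation with
\[
w=\nabla^\perp(s^{-4}\phi)=s^{-4}u+4s^{-5}\phi\,e_1 .
\]
By \eqref{eq:slice}, $\nrm{sw}+\nrm{s^2(\nabla w-s^{-4}\nabla u)}\les\alpha D_1^{1/2}$. The transport equation gives $\int\rho w_2=\int s^{-4}\rho u_2=-\frac13\frac{d}{dt}\int s^{-3}\rho$. Since $|u|\le1$ and $s\le2$, we obtain
\begin{equation}\label{eq:SV1}
\frac13\frac{d}{dt}\int s^{-3}\rho+D_1\le C\alpha(D_1+D_2).
\end{equation}

Next, we test with
\[
\tilde w=\nabla^\perp(s^{-2}\phi_t)=s^{-2}u_t+2s^{-3}\phi_t\,e_1 .
\]
By \eqref{eq:slice}, we have $\int u_t\cdot\tilde w\ge(1-C\alpha)D_2$ and
\[
\int\bigl(\nabla u:\nabla\tilde w+(u\cdot\nabla u)\cdot\tilde w\bigr)=\frac12\frac{d}{dt}\nrm{s^{-1}\nabla u}^2+O(D_1^{1/2}D_2^{1/2}).
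\]
Using the transport equation and $0\le\rho\le1$, we also have
\[
\int\rho\tilde w_2=\frac{d}{dt}\int s^{-2}\rho u_2-\int\rho\,u\cdot\nabla(s^{-2}u_2)=\frac{d}{dt}\int s^{-2}\rho u_2+O(D_1).
\]
Thus, for small $\alpha$,
\begin{equation}\label{eq:SV2}
\frac{d}{dt}\Bigl(\frac12\nrm{s^{-1}\nabla u}^2-\int s^{-2}\rho u_2\Bigr)+\frac12D_2\le C_2D_1 .
\end{equation}

We add to \eqref{eq:SV1} the multiple $c=\min\{1/(4C_2),1/12\}$ of \eqref{eq:SV2}, and then choose $\alpha_0$ so small that the right-hand side of \eqref{eq:SV1} is absorbed. The quantity under the time derivative is nonnegative, because $\rho\ge0$ and $|\int s^{-2}\rho u_2|\le2\int s^{-3}\rho$. At $t=0$, it equals $\frac13\int s^{-3}\rho_0$. Integration in time gives \eqref{eq:SV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T03}]
A point has zero $H^1$ capacity. Hence the functions $\rho_0^a\in\XX$ which vanish near the origin and satisfy $\sup\rho_0^a<\epsilon_0$ are dense in $\XX$. Fix one of them, let $\ell$ be small, and take
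\[
\lambda=\ell^{5/4},\qquad d=\ell^{3/4},\qquad r=\alpha d/4,\qquad n=\ell^{-\kappa/3}.
\]
Then $B(de_2,2r)\subset\Omega$ and $r\ge n^2\ell\log(e/\ell)$. Every drop is bounded by $2\ell^{1/4}$, so $\rho_0=\rho_0^a+\rho_0^b$ belongs to $\XX$ and $\sup\rho_0<\epsilon_0$. The constants below may depend on $\Omega$ and $\rho_0^a$.

Write $\Omega_a=\Omega\cap\{x_2<a\}$. Since $\int\rho_0^b\les\lambda\ell=d^3$, the right-hand side of \eqref{eq:SV} is bounded. By the Cauchy--Schwarz inequality,
\[
\int_0^T\bigl(d^{-1}\nrm{\nabla u}_{L^2(\Omega_{8d})}+\nrm{F}_{L^2(\Omega_{8d})}\bigr)\,dt\les dT^{1/2}=n^{1/2}\ell^{1/8}.
\]
We interpolate this bound with \eqref{eq:apriori}. Let $\tilde u$ be $u$ multiplied by a smooth function of $x_2/d$ which equals $1$ on $\Omega_{4d}$ and vanishes outside $\Omega_{8d}$. Then $\nrm{\tilde u}_{H^1}\les\nrm{\nabla u}_{L^2(\Omega_{8d})}$, by Poincar\'e's inequality on the sections, and $\nrm{\tilde u}_{H^2}\les d^{-2}$. For small $\varepsilon>0$ and the corresponding $p>2$,
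\[
\nrm{\tilde u}_{L^\infty}\les\nrm{\tilde u}_{H^1}^{1-\varepsilon}\nrm{\tilde u}_{H^2}^{\varepsilon},\qquad
\nrm{F}_{L^p(\Omega_{8d})}\le\nrm{F}_{L^2(\Omega_{8d})}^{1-\varepsilon}\nrm{F}_{L^4}^{\varepsilon}.
\]
Since $Td^{-3}=n\ell^{-7/2}$, H\"older's inequality in time gives, for $\varepsilon$ small enough,
\begin{equation}\label{eq:local}
\int_0^T\bigl(d^{-1}\nrm{u}_{L^\infty(\Omega_{4d})}+\nrm{F}_{L^p(\Omega_{4d})}\bigr)\,dt\les\bigl(n^{1/2}\ell^{1/8}\bigr)^{1-\varepsilon}\bigl(n\ell^{-7/2}\bigr)^\varepsilon\le n\ell^{1/10}.
\end{equation}

In particular, no particle crosses the strip $\{2d\le x_2\le4d\}$ before time $T$. Since $\rho_0^a$ vanishes in $\Omega_{4d}$, the ambient density vanishes in $\Omega_{2d}$ on $[0,T]$. Thus, in $B(de_2,2r)$, the field $u^e$ solves the stationary Stokes system with the force $-F$. The interior $W^{2,p}$ estimate and \eqref{eq:mass} give
\[
\nrm{\nabla u^e}_{L^\infty(B^*)}+r^{-1}\nrm{u^e}_{L^\infty(B^*)}\les d^{-1}\nrm{u}_{L^\infty(\Omega_{4d})}+d^{-1}\lambda\ell^{1-\varepsilon}+\nrm{F}_{L^p(\Omega_{4d})}.
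\]
The middle term contributes $n\ell^{1/4-\varepsilon}$ to the time integral. By \eqref{eq:local}, the left-hand side of \eqref{eq:quiet} is therefore $O(n\ell^{1/10})$. Since $n^{2N+1}\le\ell^{-1/12}$, condition \eqref{eq:quiet} holds for small $\ell$.

Proposition~\ref{P01} now yields a drop which satisfies \eqref{eq:compress}. By \eqref{eq:cost},
\[
\nrm{\rho_0^b}_{H^1}\les\lambda\ell^{-1}n^N=\ell^{1/4}n^N\to0\qquad\text{as }\ell\to0 .
\]
Finally, $n=T^{4\kappa/(15+4\kappa)}$. Lemma~\ref{L04} applies with $\varphi(t)=t^b$ for any $0<b<4\kappa/(15+4\kappa)$, and the theorem follows.
\end{proof}

\appendix
\section{Compact perturbations of the translation group}\label{seca}

Here we prove the lemma used in \eqref{eq:group}. The last step, from the resolvent to the group, is a standard argument; cf.~\cite{EZ}.

\begin{lemma}\label{LA}
Let $\T=\R/P\mathbb Z$, and let $\mathcal K$ be a real compact operator on $H^{-1}(\T)$ which anticommutes with the reflection $\vartheta\mapsto-\vartheta$. Then $L=-\partial_\vartheta+\mathcal K$ has at most finitely many eigenvalues with positive real part. The corresponding spectral projection $\Pi$ is real, has finite rank, and satisfies \eqref{eq:group} for some $k_0\ge1$.
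\end{lemma}

\begin{proof}
The operator $-\partial_\vartheta$ is skew-adjoint and has the simple eigenvalues $2\pi ij/P$, $j\in\mathbb Z$. Thus $L$ generates a group and has a compact resolvent $R(z)$. Since $L$ is real and anticommutes with the reflection, its spectrum is invariant under $z\mapsto-\bar z$.

Let $O_j$ be the disc of radius $2/P$ about $2\pi ij/P$, and let $R_0(z)=(z+\partial_\vartheta)^{-1}$. Outside these discs, $R_0(z)$ is bounded and tends to zero strongly as $|z|\to\infty$. By compactness, $\nrm{R_0(z)\mathcal K}\to0$. Hence, for large $|z|$ outside the discs, $R(z)=(I-R_0(z)\mathcal K)^{-1}R_0(z)$ exists and is bounded, and $\nrm{R(z)-R_0(z)}\to0$.

Comparing the Riesz projections, we see that for large $|j|$ the disc $O_j$ contains exactly one eigenvalue $z_j$, which is simple. By the symmetry of the spectrum, $z_j$ is purely imaginary. The maximum principle applied to $(z-z_j)R(z)$ gives $\nrm{R(z)}\les|z-z_j|^{-1}$ in $O_j$, uniformly in $j$. In the remaining bounded region, $R(z)$ has finitely many poles. This proves the claims about $\Pi$ and the first bound in \eqref{eq:group}. It also shows that $R(z)(I-\Pi)$ is holomorphic for $\operatorname{Re}z>0$ and that, for some $k_0\ge1$,
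\[
\nrm{R(z)(I-\Pi)}\les1+(\operatorname{Re}z)^{-k_0},\qquad\operatorname{Re}z>0 .
\]

Let $\Pi h=0$, and let $y(\tau)=S(\tau)e^{\tau L}h$, where $S$ is smooth, vanishes for $\tau\le0$, and equals $1$ for $\tau\ge1$. Then $y'=Ly+S'e^{\tau L}h$, and the last term is supported in $[0,1]$. The Laplace transform and the Paley--Wiener theorem give
\[
\int_0^\infty e^{-2a\tau}\nrm{y(\tau)}^2\,d\tau\les a^{-2k_0}\nrm{h}^2,\qquad0<a\le1 .
\]
For $\tau\ge2$, we have $\nrm{e^{\tau L}h}^2\les\int_{\tau-1}^\tau\nrm{y(s)}^2\,ds$. Choosing $a=1/\tau$, we obtain the second bound in \eqref{eq:group}.
\end{proof}

\end{document}
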